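\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Problem}[Prop]{Problem}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\rp}{\mathbb RP}
\newcommand{\U}{\mathcal U}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Maps to CW complexes and cell-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every connected CW complex $K$ that is not simply connected we find a group $G$ such that $K$ and $K(G,1)$ are absolute extensors of the same metrizable spaces. There is no restriction on dimension, and $G$ is finitely presented if $K$ is finite. For simply connected $K$ we show that the compacta $Y$ with $\dim_{H_n(K)}Y\le n$ for all $n$ are exactly the cell-like images of compacta having $K$ as an absolute extensor. Hence an extension property of compacta can be expressed by cohomological dimensions if and only if cell-like maps preserve it. As an application, a cell-like map cannot raise the dimension of a space whose cohomological dimension is one with respect to some non-trivial group.
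\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a metrizable space $X$ and a CW complex $K$, write $X\tau K$, and call $K$ an {\it absolute extensor} of $X$, if maps from closed subsets of $X$ to $K$ always extend over $X$. Two choices of $K$ recover classical invariants:
\begin{itemize}
\item[a.] $X\tau S^n$ says that $\dim X\le n$.
\item[b.] $X\tau K(G,n)$ says that $\dim_GX\le n$.
\end{itemize}
For $n=1$ and non-Abelian $G$ we take b) as a definition, as in \cite{DR,DY}.

Dydak and Levin \cite{DL1} name as the leading theme of Extension Theory the translation of $X\tau K$ into conditions of type b). The model result is due to Dranishnikov \cite{Dr1}; see \cite{Dy} for non-compact spaces.

\begin{Thm}\label{Dran}
Let $X$ be metrizable and let $K$ be a connected CW complex.
\begin{itemize}
\item[a.] If $X\tau K$, then $\dim_{H_n(K)}X\le n$ for all $n\ge1$.
\item[b.] The converse holds if $K$ is simply connected and $\dim X<\infty$.
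\item[c.] If $K$ is simply connected and $X$ is compact, then the inequalities in a) hold if and only if $\dim_{\pi_n(K)}X\le n$ for all $n\ge2$.
\end{itemize}
\end{Thm}

Part b) was extended to nilpotent complexes in \cite{CD,CDMV}. Outside that class there is the following result, proved in \cite{DL1} for $M(\Z_2,1)=\rp^2$ and in \cite{DL2} for all $m$.

\begin{Thm}\label{DyLe}
If $X$ is a finite-dimensional metrizable space, then $X\tau M(\Z_m,1)$ is equivalent to $\dim_{\Z_m}X\le1$.
\end{Thm}

These criteria restrict both the fundamental group of $K$ and the dimension of $X$. They are false in infinite dimensions, as an example of Levin \cite{L1} shows.

\begin{Thm}\label{LevinEx}
There is a compactum $Y$ with $\dim_GY\le2$ for all Abelian $G$ and $\dim_GY\le1$ for all finite Abelian $G$, such that no finite complex with non-zero reduced homology is an absolute extensor of $Y$.
\end{Thm}

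Without those restrictions the theme becomes a precise question.

\begin{Problem}\label{prob}
For which connected CW complexes $K$ are there groups $G_1,G_2,\dots$ such that, for all compacta $X$, the relation $X\tau K$ is equivalent to $\dim_{G_n}X\le n$ for all $n\ge1$?
\end{Problem}

A proper surjection is {\it cell-like} if its fibers have trivial shape. Such maps raise no cohomological dimension, so in \ref{prob} it is necessary that they preserve the relation $X\tau K$. We show that this is also sufficient, and that it is automatic when $\pi_1(K)\ne1$.

\begin{Thm}\label{Summary}
Let $K$ be a connected CW complex.
\begin{itemize}
\item[a.] If $K$ is not simply connected, there is a group $G$ such that, for every metrizable space $X$, $X\tau K$ if and only if $\dim_GX\le1$.
\item[b.] If $K$ is simply connected, then a compactum $Y$ satisfies $\dim_{H_n(K)}Y\le n$ for all $n\ge2$ if and only if it is a cell-like image of a compactum $X$ with $X\tau K$.
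\end{itemize}
\end{Thm}

For a finite non-contractible $K$ it follows that the groups in \ref{prob} exist exactly when $K$ is {\it not} simply connected (see \ref{Answer}). The group in a) usually differs from $\pi_1(K)$. For $\rp^2$ one can take a plane crystallographic group (see \ref{Explicit}).

Part a) has a geometric consequence: {\it if $\dim_GX\le1$ for some non-trivial group $G$, then every cell-like map defined on $X$ is a hereditary shape equivalence, and so does not raise dimension} (see \ref{HSE}). This determines the dimension types of compacta that admit dimension-raising cell-like maps (see \ref{Types}).

The closest earlier work is as follows. Dydak and Yokoi \cite{DY} showed, for groups $H\supset\Z$, that $\dim_{H*_\Z H}X\le1$ is equivalent to $\dim X\le2$ and $\dim_HX\le1$. This is a) for $K=S^2\vee K(H,1)$. They also showed that cell-like maps on hereditarily shape aspherical compacta are hereditary shape equivalences, and applied that to such $2$-dimensional $X$. Those results build on the work of Daverman and Dranishnikov \cite{Da,DaDr} on aspherical compacta, which covers $2$-dimensional compacta with $\dim_\Q X=1$. Part b) for $K=S^n$ is the Edwards--Walsh theorem \cite{W}, and for $\dim_\Z Y<\infty$ it follows from Levin's resolution theorem \cite{L2}. We make no assumption on $\dim_\Z Y$.

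Here is an outline of the proofs. Suppose $X\tau K$, and $\Gamma$ is an acyclic group normally generated by an image of $\pi_1(K)$. The mapping cone of $K\to K(\Gamma,1)$ is then $\Sigma K$, and a surgery on maps gives $X\tau K(\Gamma,1)$. If $\pi_1(K)\ne1$, every group embeds in such a $\Gamma$. So the construction of Kan and Thurston \cite{KT}, in Maunder's inductive form \cite{Mau}, can be carried out with pieces that are all absolute extensors of $X$. It replaces $K$ by an aspherical complex with the same extension properties. For b) we solve countably many extension problems along an inverse sequence, as in \cite{L2}. Skeleta of nerves are used there. We use finite complexes with finite homology instead, and a path space makes the bonding maps null-homotopic on fibers.

\section{Preliminary results}

The letters $X$ and $Y$ denote metrizable spaces, and compacta are non-empty. We write $K\le L$ if $X\tau K$ implies $X\tau L$ for every $X$. For a set $S$ of primes, an Abelian group is {\it $S$-torsion} if it vanishes after inverting $S$. The following facts are standard.
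\begin{enumerate}
\item CW complexes are absolute neighborhood extensors of metrizable spaces. Thus homotopies extend, $X\tau K$ depends only on the homotopy type of $K$, and it holds for contractible $K$. It passes to closed subsets of $X$. If $D$ is not a CW complex, $X\tau D$ refers to a CW approximation of $D$.
\item If $F$ is the homotopy fiber of $E\to B$, with $B$ connected, then $X\tau F$ and $X\tau B$ imply $X\tau E$ (see \cite[Theorem 1.9]{DD}).
\item For compacta, $\dim_G$ is the supremum of $\dim_H$ over the Bockstein basis of $G$, which consists of some of the {\it Bockstein groups} $\Q$, $\Z_p$, $\Z_{p^\infty}$, $\Z_{(p)}$ (see \cite{Dr2}). If $\dim_GY\le n$, then $\dim_\Q Y\le n$ unless $G$ is torsion, and $\dim_{\Z_p}Y\le n+1$ unless $G$ is uniquely $p$-divisible.
\end{enumerate}

We start with what is needed for non-simply connected complexes.

\begin{Lem}\label{Acyclic}
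Let $K$ be a connected CW complex and let $\Gamma$ be an acyclic group. If the image of some homomorphism $\pi_1(K)\to\Gamma$ normally generates $\Gamma$, then $K\le K(\Gamma,1)$.
\end{Lem}

\begin{proof}
Realize the homomorphism by a map $K\to K(\Gamma,1)$ and let $C$ be its mapping cone. By van Kampen's theorem $C$ is simply connected, and so is $\Sigma K$. Collapsing the acyclic subcomplex $K(\Gamma,1)$ gives a homology equivalence $C\to\Sigma K$, which is therefore a homotopy equivalence. If $X\tau K$, then \ref{Cone} applied to the constant map gives $X\tau\Sigma K$. Hence $X\tau C$, and a second application of \ref{Cone} gives $X\tau K(\Gamma,1)$.
\end{proof}

\begin{Prop}\label{KanTh}
Let $K$ be a connected CW complex with $\pi_1(K)\ne1$ and let $N$ be a simplicial complex. There are a CW complex $E$ with aspherical components and a map $p\colon E\to N$ such that, for each simplex $\Delta$, the set $p^{-1}(\Delta)$ is a connected subcomplex and $K\le p^{-1}(\Delta)$.

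If $N$ is connected, so is $E$. In that case $\pi_1(E)$ is countable if $N$ and $\pi_1(K)$ are, and it is finitely presented if $N$ is finite and $\pi_1(K)$ is finitely presented.
\end{Prop}

\begin{proof}
Over the $1$-skeleton of $N$ let $p$ be the identity. Suppose $\dim\Delta\ge2$ and $E$ has been built over $\partial\Delta$. The complex $p^{-1}(\partial\Delta)$ is connected. By \ref{Groups} its fundamental group embeds in an acyclic group $\Gamma_\Delta$ normally generated by a copy of $\pi_1(K)$. Realize the embedding by a cellular map $p^{-1}(\partial\Delta)\to K(\Gamma_\Delta,1)$ and attach its mapping cylinder. Extend $p$ by sending $K(\Gamma_\Delta,1)$ to the barycenter of $\Delta$, linearly on the segments of the cylinder. Then $p^{-1}(\Delta)\simeq K(\Gamma_\Delta,1)$, so $K\le p^{-1}(\Delta)$ by \ref{Acyclic}.

Let $N_1$ be a finite subcomplex of $N$. We claim that $p^{-1}(N_1)$ has aspherical components, and that $p^{-1}(N_0)\to p^{-1}(N_1)$ is injective on fundamental groups for all subcomplexes $N_0\subset N_1$ and all base points. By induction on the number of simplices we may assume that $N_0$ is $N_1$ with one maximal simplex $\Delta$ removed. If $\dim\Delta\le1$, we are adding a point or attaching an arc, and the claim is clear. Otherwise $p^{-1}(N_1)$ is the union of $p^{-1}(N_0)$ and $p^{-1}(\Delta)$ along the connected aspherical complex $p^{-1}(\partial\Delta)$. The fundamental group of the latter injects into the first piece by induction and into the second by construction. The claim now follows from Whitehead's theorem on aspherical unions \cite[II.7]{Br}.

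Every sphere in $E$ lies over a finite subcomplex, so the components of $E$ are aspherical. The last assertions follow from van Kampen's theorem, since \ref{Groups} lets us choose each $\Gamma_\Delta$ countable, respectively finitely presented.
\end{proof}

The rest of this section concerns simply connected complexes. Moore spaces $M(G,n)$, $n\ge2$, are taken simply connected.

\begin{Lem}\label{Decomp}
Let $Y$ be a compactum and let $K$ be simply connected. If $Y\tau M(H_n(K),n)$ for all $n\ge2$, then $Y\tau K$.
\end{Lem}

\begin{proof}
Up to homotopy $K$ is an increasing union of subcomplexes $K_n$, where $K_1$ is a point and $K_n/K_{n-1}\simeq M(H_n(K),n)$ (see \cite[4.H]{Ha}). By \ref{Cone} and induction $Y\tau K_n$ for all $n$. A map from a compact set to $K$ has values in some $K_n$.
\end{proof}

Call a space $F$ {\it admissible for} $Y$ if it is simply connected and $\dim_{H_j(F)}Y\le j$ for all $j\ge2$. We regard the Postnikov sections $P_m$ and the rationalization $F\mapsto F_\Q$ as functors; for that purpose spaces are tacitly replaced by realizations of their singular complexes. For $m\ge2$ let $F^{[m]}$ be the homotopy pull-back of
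$$P_mF\longrightarrow P_m(F_\Q)\longleftarrow F_\Q .$$
The natural map $F\to F^{[m]}$ is an isomorphism on $\pi_j$ for $j\le m$, and is the rationalization on $\pi_j$ for $j>m$.

\begin{Lem}\label{Approx}
Let $F$ be admissible for a compactum $Y$.
\begin{itemize}
\item[a.] $Y\tau F^{[m]}$.
\item[b.] If $\tilde H_*(F;\Z_p)=0$ for all primes $p\notin S$, then the homotopy fiber of $F\to F^{[m]}$ is $(m-1)$-connected and its homotopy groups are $S$-torsion.
\end{itemize}
\end{Lem}

\begin{proof}
a). By \ref{Dran}c), $\dim_{\pi_j(F)}Y\le j$ for all $j$. Hence $Y\tau P_mF$ by (2). The homotopy fiber $R$ of $F^{[m]}\to P_mF$ is the $m$-connected cover of $F_\Q$, and it remains to show $Y\tau R$.

By (3), $\pi_j(R)=0$ for $j<\dim_\Q Y$. So the reduced homology groups of $R$ are rational vector spaces vanishing in those degrees. A rational $j$-sphere has at most two non-zero homotopy groups, both equal to $\Q$ and in degrees at least $j$. By (2) it is an absolute extensor of $Y$ when $j\ge\dim_\Q Y$. By \ref{Cone} and compactness so is any wedge of such spheres. Apply \ref{Decomp}.

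b). For $p\notin S$ the homotopy groups of $F$ are uniquely $p$-divisible. Therefore $\pi_j(F)\to\pi_j(F)\otimes\Q$ has $S$-torsion kernel and cokernel. Use the homotopy exact sequence.
\end{proof}

\begin{Def}\label{Blocks}
A {\it diagram} over a simplicial complex $N$ is a functor $\Delta\mapsto D_\Delta$ from the non-empty simplices of $N$, ordered by inclusion, to spaces. A {\it block complex} over $N$ is a CW complex $L$ covered by subcomplexes $L_\Delta$, its {\it blocks}, with $L_\Delta\cap L_\Theta=L_{\Delta\cap\Theta}$ and $L_\emptyset=\emptyset$. It is {\it simplicial} if $L$ is a simplicial complex.

By a {\it cover} of a compactum $Y$ we mean a finite family $\U=\{U_v\}$ of non-empty closed sets whose interiors cover $Y$. Each $y\in Y$ determines the simplex $\Delta(y)=\{v\mid y\in U_v\}$ of the nerve $N$ of $\U$. If $\U'=\{U'_w\}$ refines $\U$ and $\Delta'$ is a simplex of its nerve $N'$, put
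$$\rho(\Delta')=\{v\mid U'_w\subset U_v\text{ for some }w\in\Delta'\}.$$
This is a simplex of $N$, the function $\rho$ preserves inclusions, and $\rho(\Delta'(y))\subset\Delta(y)$ for all $y$.

A finite simplicial block complex over the nerve of a cover of $Y$ is {\it good} if its blocks are admissible for $Y$ and have finite reduced homology groups.
\end{Def}

The next result is the inductive step in the construction of cell-like maps.

\begin{Prop}\label{Step}
Let $L$ be a good block complex over the nerve $N$ of a cover $\U$ of a compactum $Y$. Let $M=M(G,n)$, where $n\ge2$ and $\dim_GY\le n$, and let $\alpha\colon A\to M$ be a map of a closed subset of $L$. Then there are an arbitrarily fine refinement $\U'$ of $\U$, a good block complex $L'$ over its nerve $N'$, and a map $h\colon L'\to L$ such that:
\begin{itemize}
\item[a.] $h$ restricts to a null-homotopic map $L'_{\Delta'}\to L_{\rho(\Delta')}$ for every $\Delta'$.
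\item[b.] $\alpha\circ h\colon h^{-1}(A)\to M$ extends over $L'$.
\end{itemize}
\end{Prop}

\begin{proof}
{\it Step 1.} After subdividing, write $L$ as a union of subcomplexes $A'$ and $C$ such that $C\cap A=\emptyset$ and $\alpha$ is extended over $A'$. Put
$$E=\{(a,\alpha(a))\mid a\in A'\}\cup(C\times M)\subset L\times M,$$
and let $E_\Delta=E\cap(L_\Delta\times M)$ and $C_\Delta=C\cap L_\Delta$. The square
$$\begin{CD}
C_\Delta\times M @>>> E_\Delta\\
@VVV @VVV\\
C_\Delta @>>> L_\Delta
\end{CD}$$
is a homotopy push-out, since both spaces on the right are obtained by attaching $A'\cap L_\Delta$ along $A'\cap C_\Delta$. As $M$ and $L_\Delta$ are simply connected, so is $E_\Delta$. We also get an exact triangle of chain complexes
$$\mathcal C_*(C_\Delta)\otimes G[n]\longrightarrow\tilde{\mathcal C}_*(E_\Delta)\longrightarrow\tilde{\mathcal C}_*(L_\Delta),\eqno(*)$$
where $G[n]$ is $G$ placed in degree $n$.

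Let $\mathcal C$ be a chain complex of Abelian groups with bounded homology. It is quasi-isomorphic to the sum of its homology groups, so for closed $B\subset Y$ its hypercohomology is
$$\mathbb H^1(Y,B;\mathcal C)\cong\bigoplus_j\check H^{j+1}(Y,B;H_j(\mathcal C)).$$
Thus the property that $\dim_{H_j(\mathcal C)}Y\le j$ for all non-zero $H_j(\mathcal C)$ is preserved by extensions. The last term of $(*)$ has this property. So does the first, which is an iterated extension of complexes $G[n+i]$, $i\ge0$. Hence $E_\Delta$ is admissible for $Y$.

Choose $d\ge\max(n+1,\dim L)$ and put $S=\{p\mid\dim_{\Z_p}Y\le d\}$. If $p\notin S$, then by (3) the group $G$ is uniquely $p$-divisible and $p$ does not divide the order of any $\tilde H_j(L_\Delta)$. So $(*)$ gives $\tilde H_*(E_\Delta;\Z_p)=0$. Put $m=d+1$.

{\it Step 2.} By \ref{Approx}a) and \ref{Section} there are an arbitrarily fine refinement $\U'$ and maps $\Delta'\to E^{[m]}_{\rho(\Delta')}$, natural in the simplex $\Delta'$ of $N'$. Let $\Phi_{\Delta'}$ be the standard homotopy pull-back of
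$$\Delta'\longrightarrow E^{[m]}_{\rho(\Delta')}\longleftarrow E_{\rho(\Delta')}.$$
These spaces form a diagram over $N'$ with natural maps $\Phi_{\Delta'}\to E_{\rho(\Delta')}$. By \ref{Approx}b) they are $(m-1)$-connected and their homotopy groups are $S$-torsion.

{\it Step 3.} Choose a point $*_\Theta\in\Phi_\Theta$ for each simplex $\Theta$ of $N'$; no compatibility is required. Let $\Psi_{\Delta'}$ be the homotopy fiber of
$$\Phi_{\Delta'}\longrightarrow\prod_{\Theta\supset\Delta'}\Phi_\Theta .$$
A point of $\Psi_{\Delta'}$ is a point $x\in\Phi_{\Delta'}$ together with, for each $\Theta\supset\Delta'$, a path in $\Phi_\Theta$ from the image of $x$ to $*_\Theta$. Forgetting paths as $\Delta'$ grows makes $\Psi$ a diagram, and the projections $\Psi_{\Delta'}\to\Phi_{\Delta'}$ are natural. Each projection is null-homotopic, by means of the path with $\Theta=\Delta'$. The spaces $\Psi_{\Delta'}$ are $(d-1)$-connected and their homotopy groups are $S$-torsion.

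{\it Step 4.} We build finite complexes $L'_{\Delta'}$ and natural maps $L'_{\Delta'}\to\Psi_{\Delta'}$ by induction on $\dim\Delta'$. The union of the blocks over the proper faces of $\Delta'$ already maps to $\Psi_{\Delta'}$. By \ref{Finite} this map extends over a larger finite complex $L'_{\Delta'}$ which is $(d-1)$-connected and has finite $S$-torsion reduced homology. By (3) and the choice of $S$ such a complex is admissible for $Y$. Thus $L'$ is good.

The compositions
$$L'_{\Delta'}\to\Psi_{\Delta'}\to\Phi_{\Delta'}\to E_{\rho(\Delta')}\subset L_{\rho(\Delta')}\times M$$
are null-homotopic and fit together to a map $(h,k)\colon L'\to E\subset L\times M$. This gives a). Over $A$ the space $E$ is the graph of $\alpha$, so $k=\alpha\circ h$ on $h^{-1}(A)$. This gives b).
\end{proof}

\section{Main results}

\begin{Thm}\label{MainA}
Let $K$ be a connected CW complex that is not simply connected. There is a group $G$ such that the following conditions are equivalent for every metrizable space $X$:
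\begin{itemize}
\item[1.] $X\tau K$.
\item[2.] $X\tau K(G,1)$.
\end{itemize}
One can choose $G$ countable if $K$ is countable, and finitely presented if $K$ is finite.
\end{Thm}

\begin{proof}
By \ref{Groups} and \ref{Acyclic} there is a non-trivial group $\Gamma$ with $K\le K(\Gamma,1)$. Let $N$ be a simplicial complex homotopy equivalent to $K$. Apply \ref{KanTh} to $K(\Gamma,1)$ and $N$ to get $p\colon E\to N$, with $E$ aspherical and $K(\Gamma,1)\le p^{-1}(\Delta)$ for all $\Delta$. Put $G=\Gamma*\pi_1(E)$, so that $K(G,1)=K(\Gamma,1)\vee E$.

Each of the two conditions implies $X\tau K(\Gamma,1)$: the first by the choice of $\Gamma$, the second because $K(\Gamma,1)$ is a retract of $K(G,1)$. So assume $X\tau K(\Gamma,1)$. Then $X\tau K$ is equivalent to $X\tau E$ by \ref{Lift2}, and $X\tau E$ is equivalent to $X\tau K(G,1)$ by \ref{Cone}.

If $K$ is countable or finite, choose $N$ of the same kind and use the corresponding parts of \ref{Groups} and \ref{KanTh}.
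\end{proof}

In the simply connected case one resolution serves all complexes at once.

\begin{Thm}\label{MainB}
Every compactum $Y$ is the image under a cell-like map of a compactum $X$ such that the following conditions are equivalent for every simply connected CW complex $K$:
\begin{itemize}
\item[1.] $X\tau K$.
\item[2.] $\dim_{H_n(K)}Y\le n$ for all $n\ge2$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $\mathcal M$ be the countable family of countable complexes $M(G,n)$, where $G$ is a Bockstein group or zero, $n\ge2$, and $\dim_GY\le n$. Start with the cover $\U_0=\{Y\}$ and the one-point block complex $L^0$. Repeated use of \ref{Step} gives covers $\U_i$ with meshes tending to $0$, good block complexes $L^i$, and maps $L^{i+1}\to L^i$. Let $Z$ be the inverse limit and let $q_i\colon Z\to L^i$ be the projections.

We are free to choose the extension problem solved at each step. For each $i$, each $M\in\mathcal M$, and each subcomplex $A$ of an iterated barycentric subdivision of $L^i$, there are only countably many homotopy classes of maps $\alpha\colon A\to M$. Arrange that a representative of each class, pulled back to $L^j$, is used at some step $j\ge i$. A map to $M$ from a closed subset $B$ of $Z$ is homotopic to $\alpha\circ q_i|_B$ for one of these representatives, with $q_i(B)\subset A$. By \ref{Step}b) it extends over $Z$. Thus $Z\tau M$ for all $M\in\mathcal M$.

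Let $\Delta_i(y)$ be the simplex of the nerve of $\U_i$ determined by $y$, and put
$$X=\{(y,z)\in Y\times Z\mid q_i(z)\in L^i_{\Delta_i(y)}\text{ for all }i\}.$$
The $i$-th condition defines a closed set, because $\{(y,l)\mid l\in L^i_{\Delta_i(y)}\}$ is the finite union of the sets $\bigl(\bigcap_{v\in\Delta}U_v\bigr)\times L^i_\Delta$. So $X$ is compact. The fiber of $X\to Y$ over $y$ is the inverse limit of the non-empty finite complexes $L^i_{\Delta_i(y)}$. The bonding maps are null-homotopic by \ref{Step}a), so $X\to Y$ is cell-like.

If $(y,z)$ and $(y',z)$ belong to $X$, then the blocks over $\Delta_i(y)$ and $\Delta_i(y')$ intersect. Hence $y$ and $y'$ lie in one member of $\U_i$. This holds for all $i$, so $y=y'$. Therefore $X$ embeds in $Z$, and $X\tau M$ for all $M\in\mathcal M$.

1)$\implies$2) follows from \ref{Dran}a), since by the Vietoris--Begle theorem cell-like maps do not raise cohomological dimension.

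2)$\implies$1). By \ref{Decomp} it is enough to show $X\tau M(H,n)$ for each Abelian group $H$ and $n\ge2$ with $\dim_HY\le n$. If $G$ is in the Bockstein basis of $H$, then $M(G,n)\in\mathcal M$, so $\dim_GX\le n$. Hence $F=M(H,n)$ is admissible for $X$, and $X\tau F^{[n+1]}$ by \ref{Approx}a).

Put $S=\{p\mid\dim_{\Z_p}Y\le n+1\}$. By (3) and \ref{Approx}b), the homotopy fiber $\Phi$ of $F\to F^{[n+1]}$ is $n$-connected and its homotopy groups are $S$-torsion. Take $\Phi$ simplicial. By \ref{Finite}, any map from a closed subset of $X$ to $\Phi$ factors through a finite $n$-connected complex $T$ with finite $S$-torsion reduced homology. For $p\in S$ and $j\ge n+1$ we have $M(\Z_p,j)\in\mathcal M$. By \ref{Cone} and induction on the order, $X\tau M(G,j)$ for every finite $S$-torsion group $G$. So $X\tau T$ by \ref{Decomp}. Thus $X\tau\Phi$, and $X\tau F$ by (2).
\end{proof}

Theorem \ref{Summary} follows: a) is \ref{MainA}, and b) follows from \ref{MainB}, \ref{Dran}a), and the Vietoris--Begle theorem. We can now answer Problem \ref{prob}.

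\begin{Cor}\label{Answer}
For a connected CW complex $K$ the following conditions are equivalent:
\begin{itemize}
\item[1.] There are groups $G_n$ such that a compactum $X$ satisfies $X\tau K$ if and only if $\dim_{G_n}X\le n$ for all $n\ge1$.
\item[2.] If $X\to Y$ is a cell-like map of compacta and $X\tau K$, then $Y\tau K$.
\end{itemize}
If $K$ is finite and not contractible, they are also equivalent to:
\begin{itemize}
\item[3.] $K$ is not simply connected.
\end{itemize}
\end{Cor}

\begin{proof}
1)$\implies$2). Use \ref{Vietoris} for $n=1$ and the Vietoris--Begle theorem for $n\ge2$.

2)$\implies$1). If $\pi_1(K)\ne1$, condition 1) holds by \ref{MainA}. Otherwise put $G_n=H_n(K)$. The inequalities are necessary by \ref{Dran}a). A compactum $Y$ satisfying them is a cell-like image of a compactum $X$ with $X\tau K$, so $Y\tau K$.

3)$\implies$1) is \ref{MainA}. Finally, let $K$ be finite, simply connected, and not contractible. The compactum $Y$ of \ref{LevinEx} satisfies $\dim_{H_n(K)}Y\le n$ for all $n\ge2$, but not $Y\tau K$. By \ref{MainB}, condition 2) fails.
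\end{proof}

\begin{Cor}
For every connected CW complex $K$ there are groups $G_n$ such that a finite-dimensional metrizable space $X$ satisfies $X\tau K$ if and only if $\dim_{G_n}X\le n$ for all $n\ge1$.
\end{Cor}

\begin{proof}
Use \ref{Dran} if $K$ is simply connected, and \ref{MainA} otherwise.
\end{proof}

\section{Spaces of cohomological dimension one}

The next theorem applies to all cell-like maps on the spaces in question, and to $UV^1$-maps of compacta. Its hypothesis on $X$ holds whenever $\dim_GX\le1$ for some non-trivial group $G$.

\begin{Thm}\label{HSE}
Suppose $X\tau K$ for some connected CW complex $K$ that is not simply connected. Let $f\colon X\to Y$ be a closed surjection whose fibers are connected and admit no essential maps to aspherical complexes. Then $f$ is a hereditary shape equivalence, that is,
$$f^*\colon[B,P]\to[f^{-1}(B),P]$$
is bijective for all closed $B\subset Y$ and all CW complexes $P$. In particular $X\tau P$ implies $Y\tau P$, and $\dim Y\le\dim X$.
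\end{Thm}

\begin{proof}
The hypotheses pass to $f^{-1}(B)\to B$, so assume $B=Y$. By \ref{MainA} and \ref{Vietoris} we have $Y\tau K$. By \ref{KanTh} and \ref{Lift2}, every map from $X$ or $Y$ to a CW complex factors up to homotopy through a complex with aspherical components. For such targets $f^*$ is bijective by \ref{Vietoris}, applied to each component. (Open-closed subsets of $X$ are preimages of open-closed subsets of $Y$.) It follows that $f^*$ is surjective for all $P$.

Suppose $g_0,g_1\colon Y\to P$ and $g_0f\simeq g_1f$. Factor $(g_0,g_1)$ up to homotopy as
$$Y\overset{u}\longrightarrow T\xrightarrow{(\beta_0,\beta_1)}P\times P,$$
where $T$ has aspherical components. Let $R$ be the space of pairs $(t,\omega)$, where $t\in T$ and $\omega$ is a path from $\beta_0(t)$ to $\beta_1(t)$. It has the homotopy type of a CW complex, and the projection $r\colon R\to T$ satisfies $\beta_0r\simeq\beta_1r$. A homotopy $\beta_0uf\simeq\beta_1uf$ lifts $uf$ to $R$. By surjectivity this lift is homotopic to $vf$ for some $v\colon Y\to R$. Then $rvf\simeq uf$, and injectivity for the target $T$ gives $rv\simeq u$. Hence $g_0\simeq\beta_0rv\simeq\beta_1rv\simeq g_1$.

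Finally suppose $X\tau P$, and let $g\colon B\to P$ with $B$ closed in $Y$. Extend $gf$ over $X$. The extension is homotopic to $\bar gf$ for some $\bar g\colon Y\to P$, and injectivity over $B$ gives $\bar g|_B\simeq g$. So $g$ extends over $Y$.
\end{proof}

\begin{Cor}\label{Types}
For a finite-dimensional compactum $X$ the following conditions are equivalent:
\begin{itemize}
\item[a.] Some compactum $X'$ with $\dim X'=\dim X$, and $\dim_GX'=\dim_GX$ for all Abelian $G$, admits a cell-like map that raises dimension.
\item[b.] $\dim_GX\ge2$ for every non-trivial Abelian group $G$.
\end{itemize}
\end{Cor}

\begin{proof}
a)$\implies$b) follows from \ref{HSE}. For the converse, take an infinite-dimensional compactum with $\dim_\Z=2$ (see \cite{DW}). By \cite{W} it is a cell-like image of a $2$-dimensional compactum $Z$. Let $X'$ be the disjoint union of $X$ and $Z$.
\end{proof}

The group in \ref{MainA} comes from an inductive construction and is not unique. For the complexes of \ref{DyLe} there is a small explicit choice, which gives a version of that theorem valid in all dimensions.

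\begin{Prop}\label{Explicit}
For $m\ge2$ let $G_m=\langle a,x,y\mid x^m=y^m=1,\ a^m=xy\rangle$. A metrizable space $X$ satisfies $X\tau M(\Z_m,1)$ if and only if $\dim_{G_m}X\le1$.
\end{Prop}

\begin{proof}
Let $W=K(\Z_m,1)\vee K(\Z_m,1)$. Join a circle to $W$ by a cylinder, attached by a map of degree $m$ at one end and along $xy$ at the other. As $xy$ has infinite order, the resulting complex $E$ is a $K(G_m,1)$. Moreover $E/W=M(\Z_m,1)$ and $H_1(E)\cong\Z_{m^2}\oplus\Z_m$. By \ref{Dran}a), each of $X\tau E$ and $X\tau(E/W)$ implies $\dim_{\Z_m}X\le1$, and hence $X\tau W$. So they are equivalent by \ref{Cone}.
\end{proof}

The group $G_2$ is the plane crystallographic group $pgg$, whose orbit space is $\rp^2$. Compare \cite{LN}, where arbitrary homotopy types are realized as orbit spaces of proper actions on contractible complexes.

\section{Appendix A}

This section contains the lifting results used above. The first two are forms of a known lemma; see \cite[Appendix A]{DL1} and \cite{DL2}.

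\begin{Lem}\label{Lift1}
Let $E$ be a block complex over $N$ with $X\tau E_\Delta$ for all $\Delta$, and let $g\colon X\to N$. Suppose $A$ is closed in $X$ and $f\colon A\to E$ sends $A\cap g^{-1}(\Delta)$ to $E_\Delta$ for all $\Delta$. Then $f$ extends to $F\colon X\to E$ with $F(g^{-1}(\Delta))\subset E_\Delta$ for all $\Delta$.
\end{Lem}

\begin{proof}
By induction on $\dim\Delta$, extend from $(A\cap g^{-1}(\Delta))\cup g^{-1}(\partial\Delta)$ over $g^{-1}(\Delta)$, with values in $E_\Delta$. Each point of $X$ has a neighborhood that $g$ maps into a finite subcomplex. Otherwise there would be a convergent sequence whose image lies in no finite subcomplex. So $F$ is continuous.
\end{proof}

\begin{Cor}\label{Lift2}
Let $p\colon E\to N$ be a map from a CW complex to a simplicial complex. Suppose each $p^{-1}(\Delta)$ is a non-empty subcomplex and $X\tau p^{-1}(\Delta)$. Then every map $X\to N$ lifts to $E$ up to homotopy, and $X\tau E$ if and only if $X\tau N$.
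\end{Cor}

\begin{proof}
Given $g\colon X\to N$, apply \ref{Lift1} with $A=\emptyset$. The maps $pF$ and $g$ are joined by a linear homotopy. If $X\tau N$ and $f\colon A\to E$, extend $pf$ to some $g$ and apply \ref{Lift1}. If $X\tau E$, lift a given map $A\to N$ up to homotopy, extend the lift, and use the homotopy extension theorem.
\end{proof}

\begin{Lem}\label{Cone}
Let $C$ be the mapping cone of a map $K\to L$ of non-empty CW complexes. If $X\tau K$, then $X\tau L$ is equivalent to $X\tau C$.
\end{Lem}

\begin{proof}
Make the map cellular and let $p\colon C\to[0,1]$ be the height function, with $p^{-1}(0)=L$. Triangulate $[0,1]$ with vertices $0,\frac12,1$. The preimage of each simplex is homotopy equivalent to $K$, to $L$, or to a point. So $X\tau L$ implies $X\tau C$ by \ref{Lift2}.

Conversely, suppose $X\tau C$ and extend a given $f\colon A\to L$ to $g\colon X\to C$. The restriction of $g$ to $(pg)^{-1}(\frac12)$ has values in $K\times\{\frac12\}$. Extend it over $(pg)^{-1}[\frac12,1]$ with values in $K\times\{\frac12\}$, and replace $g$ there by this extension. The new map extends $f$ and has values in $p^{-1}[0,\frac12]$, which retracts onto $L$.
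\end{proof}

\begin{Lem}\label{Section}
Let $D$ be a diagram of non-empty spaces over the nerve $N$ of a cover $\U$ of a compactum $Y$. If $Y\tau D_\Delta$ for all $\Delta$, then there are arbitrarily fine refinements $\U'$ of $\U$ and maps $\Delta'\to D_{\rho(\Delta')}$ natural in $\Delta'$.
\end{Lem}

\begin{proof}
By induction on simplices, attaching cells simplicially, construct a simplicial block complex $E$ over $N$ with natural weak equivalences $E_\Delta\to D_\Delta$. Take a partition of unity $\{g_v\}$ such that the support of $g_v$ lies in the interior of $U_v$. It defines $g\colon Y\to N$. Let $F\colon Y\to E$ be given by \ref{Lift1} with $A=\emptyset$.

Choose $\U'=\{U'_w\}$ so fine that each $U'_w$ meeting the support of $g_v$ lies in $U_v$, and each $F(U'_w)$ lies in the open star of a vertex $\phi(w)$ of $E$. Given a simplex $\Delta'$, pick $y\in\bigcap_{w\in\Delta'}U'_w$. Then $g(y)\in\rho(\Delta')$, so $F(y)\in E_{\rho(\Delta')}$. The carrier of $F(y)$ contains all $\phi(w)$, $w\in\Delta'$. Thus $\phi$ is a simplicial map $N'\to E$ with $\phi(\Delta')\subset E_{\rho(\Delta')}$.
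\end{proof}

The last lemma is the standard non-Abelian form of the Vietoris--Begle theorem.

\begin{Lem}\label{Vietoris}
Let $G$ be a group and let $f\colon X\to Y$ be a closed surjection whose fibers are connected and admit no essential maps to $K(G,1)$. Then $f^*\colon[Y,K(G,1)]\to[X,K(G,1)]$ is bijective. If $\dim_GX\le1$, then $\dim_GY\le1$.
\end{Lem}

\begin{proof}
These homotopy sets classify principal $G$-bundles, $G$ being discrete. A bundle over $X$ is trivial over each fiber, hence over a neighborhood of it. As $f$ is closed, the bundle is trivial over the sets $f^{-1}(V_i)$ for some open cover $\{V_i\}$ of $Y$. The transition functions are locally constant, so they are constant on fibers and descend to continuous functions on the sets $V_i\cap V_j$. Thus the bundle is a pull-back. An isomorphism between two pull-backs is given locally by $G$-valued functions, and it descends for the same reason.

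The same applies over every closed subset of $Y$. The last statement follows as in the final paragraph of the proof of \ref{HSE}, which uses only these bijections.
\end{proof}

\section{Appendix B}

The two lemmas in this section are independent of Extension Theory. The first relies on two embedding theorems. Every group embeds in an acyclic group, which is countable if the given group is \cite{KT,BDH}. There is a finitely presented acyclic group containing a copy of every finitely presented group \cite{BDM}.

\begin{Lem}\label{Groups}
Let $\pi$ and $H$ be groups and let $1\ne w\in\pi$. Then $\pi\times H$ embeds in an acyclic group $\Gamma$ that is normally generated by $w$. If $\pi$ and $H$ are countable, or finitely presented, then $\Gamma$ can be chosen of the same kind.
\end{Lem}

\begin{proof}
We first use a device familiar from the Adian--Rabin theorem. Let $U$ be a group containing $w$. In $U*\langle s\rangle$ the commutator $[w,s]$ and all the elements $us$, $u\in U$, have infinite order. Adjoin stable letters conjugating $us$ to $[w,s]$, for $u$ in a generating set of $U$ that contains $1$. In the resulting HNN extension $U^\sharp$ the subgroup $U$ lies in the normal closure of $w$. This construction preserves countability and finite presentability.

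Put $U_0=\pi\times H$ and let $U_{i+1}$ be an acyclic group containing $U_i^\sharp$. The union of the $U_i$ settles the general case and the countable case.

Now let $\pi$ and $H$ be finitely presented. Let $U\supset\pi\times H$ be a finitely presented acyclic group containing all finitely presented groups. Embed $U^\sharp*\Z$ in $U$. This gives a monomorphism $\phi\colon U\to U$ and an element $x\in U$ of infinite order such that $\phi(U)$ lies in the normal closure of $\phi(w)$, and $x$ and $\phi(U)$ generate the free product $\langle x\rangle*\phi(U)$. Put
$$D=\langle U,t\mid tut^{-1}=\phi(u),\ u\in U\rangle .$$
The group $D$ is finitely presented, and the normal closure of $w$ in $D$ contains $U$. Since $U$ is acyclic, $D$ has the homology of a circle. The class of $t$ generates $H_1(D)$ and the class of $x$ is zero.

The elements $t^ixt^{-i}=\phi^i(x)$, $i\ge0$, are freely independent, by induction from $\langle x\rangle*\phi(U)\subset U$. A relation between $x$ and $t$ has exponent sum zero in $t$, and so is conjugate to a relation among these elements. Hence $x$ and $t$ generate a free group $F$ of rank two.

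The trefoil group $T=\langle a,b\mid aba=bab\rangle$ has the homology of a circle and is normally generated by $a$. Consider the representation
$$a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
After conjugation by $\operatorname{diag}(2,1)$, the images of $a$ and $b^{-4}$ become Sanov's free generators
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. So $a$ and $b^4$ are freely independent.

Let $\Gamma=D*_FT$, where $x=a$ and $t=b^4$. This group is finitely presented. The map $H_1(F)\to H_1(D)\oplus H_1(T)$ sends $x$ to $(0,1)$ and $t$ to $(1,4)$, so it is an isomorphism. By the Mayer--Vietoris sequence $\Gamma$ is acyclic. The normal closure of $w$ contains $U$, hence $a$, hence $T$, hence $t$. So it is all of $\Gamma$.
\end{proof}

\begin{Lem}\label{Finite}
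Let $r\ge1$ and let $\Psi$ be an $r$-connected space whose homotopy groups are $S$-torsion. Any map to $\Psi$ from a finite, possibly empty, simplicial complex $Z$ extends over a finite $r$-connected simplicial complex $Z'\supset Z$ whose reduced homology groups are finite and $S$-torsion.
\end{Lem}

\begin{proof}
Attach a cone on the $r$-skeleton of $Z$. The map extends and the complex becomes $r$-connected. We keep the name $Z$ as it grows. Let $R$ be $\Z$ with the primes of $S$ inverted, and fix $d\ge\max(\dim Z,r+1)$. We kill $H_j(Z;R)$ for $j=r+1,\dots,d$ in turn.

Once the lower groups vanish, the Hurewicz theorem modulo $S$-torsion gives $\pi_j(Z)\otimes R\cong H_j(Z;R)$. Take a finite generating set of this $R$-module. After multiplication by units of $R$, its elements are represented by spheres in $Z$ that are null-homotopic in $\Psi$. Attach $(j+1)$-cells simplicially along these spheres and extend the map.

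For $j<d$ the dimension remains at most $d$. For $j=d$ the module $H_d(Z;R)$ is therefore free, and we take a basis as the generating set, so that no new $R$-homology appears. The resulting finite complex is $r$-connected and $R$-acyclic.
\end{proof}

\end{document}
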